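\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The smoothest average need not have compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smoothest averaging kernels on $\R^d$ are the non-negative extremizers of the uncertainty principle
$$\norm{\widehat\mu(\xi)|\xi|^\beta}_\infty^\alpha\Big(\int|x|^\alpha d\mu\Big)^\beta\geq C\norm{\mu}_{TV}^{\alpha+\beta}.$$
Steinerberger asked whether they are compactly supported. We show that the answer depends on $\beta$. For every $\alpha>0$, all extremizers have compact support if $\beta\leq\frac{d+3}2$, while none does if $\beta\geq\frac{d+7}2$ and $d\not\equiv1\pmod4$. In these dimensions, extremizers of large order $\beta$ have no exponential moments. We also answer a question of Saucedo and Tikhonov on extremizers carried by finitely many spheres.
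\end{abstract}
\maketitle

\section{Introduction and main results}

Steinerberger \cite{St} asked for the smoothest way of averaging a function on $\R^d$ at a prescribed scale. Here an average is a convolution $u\mapsto u*\mu$ with a probability distribution $\mu$, its scale is the moment $\int|x|^\alpha d\mu$, and one minimizes
$$\sup_{\norm{u}_2=1}\norm{(-\Delta)^{\beta/2}(u*\mu)}_2=\norm{\widehat\mu(\xi)|\xi|^\beta}_\infty .$$
The optimal kernels are therefore the extremizers of
\begin{equation}\label{eq:unc}
\norm{\widehat\mu(\xi)|\xi|^\beta}_\infty^\alpha\Big(\int|x|^\alpha d\mu\Big)^\beta\geq C^*_{\alpha,\beta,d}\,\norm{\mu}_{TV}^{\alpha+\beta},\qquad\mu\geq0,
\end{equation}
where $C^*_{\alpha,\beta,d}$ is the best constant.

Steinerberger proved such an inequality for $\beta>d/2$, even for signed densities. His first open problem has three parts: whether an extremizer exists, whether it is compactly supported, and whether its Fourier transform decays like $|\xi|^{-\beta}$.

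For non-negative kernels, Saucedo and Tikhonov \cite{ST} settled the first and the third part. They also identified the extremizers for several triples $(\alpha,\beta,d)$, among them the uniform distribution on an interval for $d=\beta=1$ and $\alpha\geq2$. All of their examples have compact support, and they proved that this is always so when $\beta\leq\frac{d-1}2$. In the range $\beta>d/2$, where the question was posed, nothing seems to have been known about the support beyond these examples. In the discrete versions of the problem \cite{KS,Ri,GGM} the support is prescribed in advance.

This paper gives a negative answer to the second part. When $d\not\equiv1\pmod4$, and in particular in the plane and in space, compact support is lost as $\beta$ crosses an explicit interval of length two.

\vspace{0.4cm}
{\it Notation and definitions.}

We use $\widehat\mu(\xi)=\int e^{-i\langle x,\xi\rangle}d\mu(x)$. Compared with \cite{ST}, this multiplies $C^*_{\alpha,\beta,d}$ by $(2\pi)^{\alpha\beta}$ and leaves the extremizers unchanged. Radial functions are also regarded as functions of the radius. We write $S_{rad}$ for the radial Schwartz functions, $B_r$ for the open ball of radius $r$ about the origin, and $j$ for the Fourier transform of the uniform probability measure on $\mathbb S^{d-1}$. Set
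$$a=\frac{d-1}2,\qquad b=\beta-a,\qquad\theta=\frac{\pi(d-1)}4 .$$
Unless stated otherwise, the constants in $\lesssim$ may depend on $\alpha,\beta,d$, on the extremizer, and on auxiliary exponents such as $N$.

\begin{definition}
Let $I=I(\alpha,\beta,d)$ be the infimum of $\int|x|^\alpha d\mu$ over the probability measures on $\R^d$ with $|\widehat\mu(\xi)|\leq|\xi|^{-\beta}$. A measure attaining it is called a minimizer.
\end{definition}

By scaling, $C^*_{\alpha,\beta,d}=I^\beta$, and the extremizers of \eqref{eq:unc} are the positive multiples of dilates of minimizers. For all $\alpha,\beta>0$, minimizers exist and $I>0$ \cite[Theorem 1.2]{ST}. The rotational average of a minimizer is a minimizer with the same distribution of $|x|$. It is therefore enough to prove the theorems below for radial minimizers.

\vspace{0.4cm}
{\it Main results.}

We begin with the positive side, which covers the gradient and the Laplacian in every dimension.

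\begin{theorem}\label{th:compact}
Let $d\geq1$, $\alpha>0$ and $0<\beta\leq\frac{d+3}2$. Then every extremizer of \eqref{eq:unc} has compact support.
\end{theorem}

The main result is the following.

\begin{theorem}\label{th:main}
Let $d\not\equiv1\pmod4$, $\alpha>0$ and $\beta\geq\frac{d+7}2$. Then no extremizer of \eqref{eq:unc} has compact support. More precisely, there is $q=q(\alpha,d)<\infty$ such that every extremizer satisfies
$$\int e^{c|x|^q}d\mu=\infty\quad\text{for all }c>0.$$
\end{theorem}

For large $\beta$ one can take $q=1$, so the smoothest average has much heavier tails than the Gaussian. The proof passes through the limit $\beta\to\infty$. Let $\Lambda_{\alpha,d}$ be the infimum of $\int|x|^\alpha d\mu$ over the probability measures whose Fourier transform vanishes outside $B_1$.

\begin{theorem}\label{th:tails}
Let $d\geq1$ and $\alpha>0$.
\begin{enumerate}
\item We have $(C^*_{\alpha,\beta,d})^{1/\beta}\to\Lambda_{\alpha,d}$ as $\beta\to\infty$.
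\item If $d\not\equiv1\pmod4$, there is $\beta_0=\beta_0(\alpha,d)$ such that for $\beta\geq\beta_0$ every extremizer satisfies $\int e^{c|x|}d\mu=\infty$ for all $c>0$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item In $\R^3$, the smoothest average is compactly supported for derivatives of order at most three, and is not for derivatives of order at least five.
\item We do not decide the range $\frac{d+3}2<\beta<\frac{d+7}2$, nor the range $\beta>\frac{d+3}2$ when $d\equiv1\pmod4$. The congruence enters only through the sign in \eqref{eq:phase}.
\item Finding $\Lambda_{2,d}$ is Bohman's problem. The answer is four times the square of the first positive zero of $J_{d/2-1}$; see \cite{Bo,EGR}.
\end{enumerate}
\end{remark}

\vspace{0.2cm}
{\it Structure of the paper.}

Section \ref{sec:dual} recalls the duality of \cite{ST} and proves Theorem \ref{th:compact}. The dual solution consists of a non-negative measure $H$ in space and a signed measure $\nu$ on the frequencies where $|\widehat\mu(\xi)|=|\xi|^{-\beta}$.

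Section \ref{sec:high} proves two opposing estimates for a rapidly decaying $\mu$. A dilation identity shows that $\nu$ must be large at high frequencies. Testing $H$ against its own third or fifth convolution power in the radial variable shows that so much mass cannot sit on a sparse set of radii.

In Section \ref{sec:proofs} we check that fast decay of $\mu$ makes this set sparse, which gives Theorems \ref{th:main} and \ref{th:tails}. Section \ref{sec:further} answers the question in \cite[Remark 1.7(iii)]{ST}. The Appendix contains the Bessel function estimates.

\section{Duality and proof of Theorem \ref{th:compact}}\label{sec:dual}

From now on $\mu$ is a radial minimizer, and
$$F(t)=\widehat\mu(t)=\int\cos(tx_1)\,d\mu(x),\qquad G(t)=t^\beta F(t).$$
Thus $|G(t)|\leq\min(1,t^\beta)$. Fix a radial $0\leq\phi\in C_c^\infty(B_1)$ with $\int\phi=1$, and put $\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$. Fix also $\psi\in S_{rad}$ with $\psi\geq\mathbf 1_{B_1}$ and $\supp\widehat\psi\subset B_1$, for instance a multiple of $\widehat\phi(x/2)^2$.

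The first lemma is essentially \cite[Lemma 4.1]{ST}. We prove it in the form that we need.

\begin{lemma}\label{lem:dual}
There are $\lambda>0$, a non-zero finite signed measure $\nu$ on $[1,\infty)$ and a radial Radon measure $H\geq0$ on $\R^d$ such that
\begin{gather}
\int g\,dH=\int(|x|^\alpha-\lambda)g\,dx+\int t^\beta\widehat g(t)\,d\nu(t),\qquad g\in S_{rad},\label{eq:H}\\
G\nu=|\nu|,\qquad\lambda=I+\norm{\nu}_{TV}=\Big(1+\frac\alpha\beta\Big)I,\label{eq:slack}\\
H(x+B_1)\lesssim(1+|x|)^\alpha.\label{eq:growth}
\end{gather}
In particular, $G=\pm1$ on $\supp\nu$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the convex set of radial probability measures $\omega$ with finite $\alpha$-th moment and $t^\beta\widehat\omega\in C_0[0,\infty)$. For real $h\in C_0[0,\infty)$ define
$$v(h)=\inf\Big\{\int|x|^\alpha d\omega:\ \omega\in\mathcal P,\ \norm{t^\beta\widehat\omega+h}_\infty\leq1\Big\}.$$
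This function is convex and non-negative. A wide Gaussian shows that it is bounded for $\norm h_\infty\leq\frac12$, and the measures $\mu*\phi_\eps$ show that $v(0)=I$. Hence $v$ has a subgradient at $0$, that is, a finite measure $\nu$ on $[0,\infty)$ with $v(h)\geq I+\int h\,d\nu$. Taking $h=u-t^\beta\widehat\omega$ and maximizing over $\norm u_\infty\leq1$, we get
\begin{equation}\label{eq:sub}
\int|x|^\alpha d\omega+\int t^\beta\widehat\omega\,d\nu\geq I+\norm\nu_{TV}=:\lambda,\qquad\omega\in\mathcal P .
\end{equation}
So the right-hand side of \eqref{eq:H}, applied to rotational averages, is a non-negative tempered distribution. It is therefore a radial measure $H\geq0$.

Let $\mu_s$ be the image of $\mu$ under $x\mapsto sx$. With $\omega=\mu_s*\phi_\eps$ and $\eps\to0$, \eqref{eq:sub} becomes
$$s^\alpha I+s^{-\beta}\int G(st)\,d\nu(t)\geq I+\norm\nu_{TV}.$$
For $s=1$ this gives $G\nu=|\nu|$, and so $\supp\nu\subset[1,\infty)$. It also shows that $s^\alpha I+s^{-\beta}\norm\nu_{TV}$ is minimal at $s=1$, whence $\beta\norm\nu_{TV}=\alpha I>0$. Finally, \eqref{eq:growth} follows from \eqref{eq:H} applied to the rotational average of $\psi(\cdot-x)$, whose Fourier transform vanishes on $\supp\nu$.
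\end{proof}

Define
$$U(y)=\int|z+y|^\alpha d\mu(z),\qquad K(y)=U(y)-I-\int\big(1-j(t|y|)\big)\,d|\nu|(t).$$
Both functions are radial and continuous, and $K(0)=0$.

\begin{lemma}\label{lem:K}
We have $U\in C^s_{loc}(\R^d)$ for every $s<\alpha+\beta$, and
\begin{equation}\label{eq:K}
\int\mu*g\,dH=\int Kg\,dy,\qquad g\in S_{rad}.
\end{equation}
Consequently $K\geq0$, and
\begin{equation}\label{eq:slack2}
\lim_{\eps\to0}\int\mu*\phi_\eps\,dH=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^d)$ equal $1$ near the origin. The convolution of $\mu$ with $(1-\chi)|x|^\alpha$ is smooth. The Fourier transform of $\chi|x|^\alpha$ is $O((1+|\xi|)^{-d-\alpha})$, so that of its convolution with $\mu$ is $O((1+|\xi|)^{-d-\alpha-\beta})$. This gives the regularity of $U$.

Next, apply \eqref{eq:H} to the Schwartz function $(\mu*g)\,\psi(\eps\,\cdot)/\psi(0)$ and let $\eps\to0$. Its Fourier transform tends to $F\widehat g$ and is uniformly $O((1+t)^{-\beta})$, while $\mu*g\in L^1(H)$ by \eqref{eq:growth}. Therefore
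$$\int\mu*g\,dH=\int(U-\lambda)g\,dy+\int\widehat g\,G\,d\nu .$$
By \eqref{eq:slack} and $\widehat g(t)=\int g(y)j(t|y|)\,dy$, this is \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact}]
Here $b\leq\min(2,\beta)$. We claim that
\begin{equation}\label{eq:moment}
\int t^b\,d|\nu|<\infty.
\end{equation}
Since $K\geq0$,
\begin{equation}\label{eq:Kpos}
\int\big(1-j(tr)\big)\,d|\nu|(t)\leq U(r)-U(0).
\end{equation}
If $\alpha+\beta>2$, the right-hand side is $O(r^2)$ as $r\to0$, and Fatou's lemma gives $\int t^2d|\nu|<\infty$. If $\alpha+\beta\leq2$, it is $O(r^s)$ for some $s>\beta$. Integrating against $r^{-1-\beta}dr$ over $(0,1)$ then gives $\int t^\beta d|\nu|<\infty$. This proves \eqref{eq:moment}.

We can now conclude as in \cite{ST}. Since $|j(s)|\lesssim s^{-a}$, on $\R^d\setminus\{0\}$ the measure $H$ has the density
\begin{equation}\label{eq:density}
|x|^\alpha-\lambda+\int t^\beta j(t|x|)\,d\nu(t)=|x|^\alpha-\lambda+O(|x|^{-a}).
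\end{equation}
This is at least $1$ for $|x|>R_0$, if $R_0$ is large. By \eqref{eq:slack2}, $\mu(\{|x|>R_0\})=0$.
\end{proof}

\section{The dual measure at high frequencies}\label{sec:high}

Throughout this section we assume that
\begin{equation}\label{eq:standing}
d\geq2,\qquad b\geq4,\qquad\mu\text{ has finite moments of all orders.}
\end{equation}
Note that $b\geq4$ means $\beta\geq\frac{d+7}2$. Put
$$\tau=t^b\nu,\qquad P(T)=|\tau|([1,T]),\qquad\sigma=\inf\{s\geq0:P(T)=O(T^{1+s})\}.$$
Since $P(T)\leq T^b\norm\nu_{TV}$, we have $\sigma\leq b-1$. We prove the following two statements.

\begin{proposition}\label{prop:lower}
There is no $\delta>0$ for which $P(T)=O(T^{1-\delta})$.
\end{proposition}

\begin{proposition}\label{prop:upper}
Let $d\not\equiv1\pmod4$. There is $\eta=\eta(\alpha,d)\in(0,1)$ such that for any finite sets $\Sigma_T\subset[1,T]$ with $\#\Sigma_T\lesssim T^{1+\eta}$,
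$$|\tau|(\Sigma_T)\lesssim T^{1+\sigma-\eta}.$$
\end{proposition}

Both proofs use two consequences of \eqref{eq:H}. First, taking $g=\psi(\cdot/r)$ and using $t^\beta\nu=t^a\tau$ and $d=2a+1$, we find
\begin{equation}\label{eq:origin}
H(B_r)\lesssim r^{a+1}\big(1+P(1/r)\big),\qquad0<r\leq1 .
\end{equation}
Second, by Lemma \ref{lem:hankel},
\begin{equation}\label{eq:k}
k(s):=c_d^{-1}s^aj(s)=\Re\big(e^{i(s-\theta)}(1+E(s))\big),
\end{equation}
where $c_d>0$ and $|E^{(n)}(s)|\lesssim s^{-1-n}$ away from $s=0$. Let $M\geq0$ be the measure on $(0,\infty)$ given by
$$\int\varphi\,dM=\frac1{c_d|\mathbb S^{d-1}|}\int\varphi(|x|)|x|^{-a}\,dH(x).$$
In polar coordinates, \eqref{eq:H} says that for $\varphi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:M}
\int\varphi\,dM=\frac1{c_d}\int\varphi(r)r^a(r^\alpha-\lambda)\,dr+\int\Big(\int\varphi(r)k(tr)\,dr\Big)d\tau(t).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
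Suppose that $P(T)\lesssim T^{1-2\delta}$ with $0<\delta<\frac12$. As $b\geq4$, this gives $\int t^{3+\delta}d|\nu|<\infty$. Together with Lemma \ref{lem:K}, it follows that $K\in C^{3+\delta}_{loc}$.

\smallskip
\textbf{Step 1.} We show that $H$ charges no sphere. By \eqref{eq:origin},
\begin{equation}\label{eq:integrable}
H(\{0\})=0\qquad\text{and}\qquad\int_{B_1}|x|^{-a}dH<\infty .
\end{equation}
Fix $r_0>0$ and let $\varphi(r)=\chi((r-r_0)/\eps)$, where $0\leq\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. By \eqref{eq:k} and integration by parts, $|\int\varphi(r)k(tr)dr|\lesssim\eps(1+\eps t)^{-2}$ for $t\geq1$ and small $\eps$. Hence \eqref{eq:M} gives
$$M(\{r_0\})\lesssim\eps+\eps\int(1+\eps t)^{-2}d|\tau|\lesssim\eps^{2\delta}\to0 .$$

\textbf{Step 2.} We show that
\begin{equation}\label{eq:flat}
K(y)=O(|y|^{3+\delta})\qquad\text{as }y\to0.
\end{equation}
Since $K$ is radial, of class $C^{3+\delta}$, and zero at the origin, it suffices to prove that $\Delta K(0)=0$.

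We have $|j^{(n)}(s)|\lesssim s^{-a}$ for every $n$, and $\int_0^\infty t^{a+5/2}|F(t)|dt<\infty$ because $b\geq4$. By Fourier inversion, $\mu$ has on $\R^d\setminus\{0\}$ the density
$$f(x)=c\int_0^\infty F(t)j(t|x|)t^{2a}dt .$$
The same bounds show that $f$ is $C^2$ there, that $\Delta f$ is uniformly $\frac12$-H\"older on $|x|\geq1$, and that $|\mu*\Delta\phi_\eps(x)|\lesssim|x|^{-a}$ uniformly in $\eps$. For $|x|\geq2$ and $0<r\leq1$,
$$|\Delta f(x)|\lesssim|\mu*\Delta\phi_r(x)|+r^{1/2}\lesssim r^{-d-2}\mu(x+B_1)+r^{1/2}.$$
Choosing $r=|x|^{-2N}$ and using \eqref{eq:standing}, we see that $\Delta f=O(|x|^{-N})$ at infinity for every $N$. The same then holds for $\mu*\Delta\phi_\eps$, uniformly in $\eps\leq1$. By \eqref{eq:growth} and \eqref{eq:integrable}, dominated convergence applies in \eqref{eq:K} and yields
$$\Delta K(0)=\lim_{\eps\to0}\int\mu*\Delta\phi_\eps\,dH=\int\Delta f\,dH .$$

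By \eqref{eq:slack2} and Fatou's lemma, $f=0$ almost everywhere with respect to $H$. The function $r\mapsto f(r)$ has countably many isolated zeros, and the corresponding spheres are $H$-null by Step 1. At every other zero, $f'=f''=0$ by Rolle's theorem. Thus $\Delta f=0$ almost everywhere with respect to $H$, and \eqref{eq:flat} follows.

\smallskip
\textbf{Step 3.} We contradict \eqref{eq:flat} by a dilation identity of Pohozaev type. Consider the radial Schwartz function
$$g_\eps(x)=\frac d{ds}\Big|_{s=1}s^\beta\mu_s*\phi_\eps(x)=\int\big(\beta\phi_\eps(x-z)-\langle z,\nabla\phi_\eps(x-z)\rangle\big)d\mu(z).$$
Its Fourier transform is $t^{1-\beta}G'(t)\widehat\phi(\eps t)$. This vanishes on $\supp\nu$, where $|G|$ is maximal. Since $\int|z+y|^\alpha d\mu_s(z)=s^\alpha U(y/s)$, formula \eqref{eq:H} gives
$$\int g_\eps\,dH=\int\big((\alpha+\beta)U(y)-\langle y,\nabla U(y)\rangle-\beta\lambda\big)\phi_\eps(y)\,dy .$$
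Write $U(y)=I+u|y|^2+o(|y|^2)$. Then $u>0$, by \eqref{eq:Kpos} and $\nu\neq0$. As $\beta\lambda=(\alpha+\beta)I$, the expression in parentheses is $(\alpha+\beta-2)u|y|^2+o(|y|^2)$. Hence, for small $\eps$,
\begin{equation}\label{eq:poh}
\int g_\eps\,dH\gtrsim\eps^2 .
\end{equation}

On the other hand,
$$\int|g_\eps|\,dH\lesssim\eps^{-d-1}\iint_{|x-z|<\eps}(1+|z|)\,d\mu(z)\,dH(x).$$
By \eqref{eq:K} and \eqref{eq:flat}, $\iint_{|x-z|<\eps}d\mu\,dH\lesssim\eps^{d+3+\delta}$. So the region $|z|\leq\eps^{-\delta/2}$ contributes $O(\eps^{2+\delta/2})$ to the right-hand side. The remaining region contributes $O(\eps^N)$ for every $N$, by \eqref{eq:growth} and \eqref{eq:standing}. This contradicts \eqref{eq:poh}.
\end{proof}

For Proposition \ref{prop:upper} we need local information on $\tau$. We write $X\lessapprox Y$ if $X\lesssim T^\eps Y$ for every $\eps>0$. For example, $P(T)\lessapprox T^{1+\sigma}$.

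\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $\eps>0$ and all large $T$, the measure $\tau$ has constant sign on each subinterval of $[0,T]$ of length $T^{-\eps}$.
\item We have $|\tau|([T-1,T+1])\lessapprox T^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
All derivatives of $F$ are bounded, and $|F|\leq t^{-\beta}$ on $[t,\infty)$. The Landau--Kolmogorov inequality $\norm{F'}_\infty\leq C_n\norm F_\infty^{1-1/n}\norm{F^{(n)}}_\infty^{1/n}$ on this half-line gives $|G'(t)|\lesssim t^{\beta/n}$ for $t\geq1$ and every $n\geq2$. Since the sign of $\tau$ is $G=\pm1$, (i) follows.

For (ii), let $T$ be large, $|t_0-T|\leq1$ and $\delta=T^{-\eps}$. Take $\chi\in C_c^\infty(-2,2)$ with $\chi\geq\mathbf 1_{[-1,1]}$, and define $g\in S_{rad}$ by $\widehat g(t)=t^{-a}\chi((t-t_0)/\delta)$. Then
$$g(x)=c\int\chi\Big(\frac{t-t_0}\delta\Big)t^aj(t|x|)\,dt ,$$
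so $|g(x)|\lesssim\min(T,|x|^{-1})^a$. For $|x|\geq1$, \eqref{eq:k} and integration by parts give $|g(x)|\lesssim(\delta|x|)^{-N}$, where we fix $N>\alpha+d$. By (i), with $2T$ and $\eps/2$, the measure $\tau$ has constant sign on $\supp\widehat g$. Hence \eqref{eq:H}, \eqref{eq:growth} and \eqref{eq:origin} yield
\begin{align*}
|\tau|([t_0-\delta,t_0+\delta])&\leq\Big|\int t^\beta\widehat g\,d\nu\Big|\lesssim\delta^{-N}+\int_{B_1}\min(T,|x|^{-1})^a\,dH\\
&\lesssim\delta^{-N}+\sum_{1\leq2^n\leq T}2^{-n}\big(1+P(2^n)\big)\lesssim T^{\sigma+N\eps}.
\end{align*}
We cover $[T-1,T+1]$ by $O(T^\eps)$ such intervals. As $\eps$ is arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $m=3$ if $d\equiv3\pmod4$, and $m=5$ if $d$ is even. In both cases $m$ is odd and
\begin{equation}\label{eq:phase}
e^{i(m-1)\theta}=-1 .
\end{equation}
Put $p=m+1$. Fix an even $0\leq\gamma\in C_c^\infty(-1,1)$ with $\int\gamma=1$ and $\widehat\gamma\geq0$. For large $T$ let $w(t)=\widehat\gamma(t/T)$, and note that $w\geq\frac12$ on $[0,T]$. Let $\norm\cdot$ denote the norm of $L^m(w\,d|\tau|)$, and set
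$$V_h(t)=|\tau|([t-h,t+h]),\qquad0\leq h\leq1 .$$
Lemma \ref{lem:local}(ii) gives $\norm{V_1}^m\lessapprox T^{1+p\sigma}$. We will prove that, for some $\eta_0=\eta_0(\alpha,d)\in(0,1)$,
\begin{equation}\label{eq:goal}
\sum_t|\tau(\{t\})|^p\,w(t)=\norm{V_0}^m\lessapprox T^{1+p\sigma-\eta_0}.
\end{equation}
This suffices, because with $\eta=\eta_0/(3p)$ H\"older's inequality gives
$$|\tau|(\Sigma_T)\leq(\#\Sigma_T)^{1-1/p}\big(2\norm{V_0}^m\big)^{1/p}\lessapprox T^{1+\sigma-2\eta}.$$

\textbf{Step 1.} We choose a scale. Let $\zeta=\frac1{4p(\alpha+a)}$. Let $A\geq2$ and $0<\kappa<\frac12$ be constants depending only on $d$, to be fixed in Step 2. The function $h\mapsto\norm{V_h}$ is non-decreasing and right-continuous. So $h^{-\kappa}\norm{V_h}$ attains its maximum on $[T^{-2\zeta},1]$, and we let $h$ be a maximum point.

If $h\geq T^{-\zeta}$, then
\begin{equation}\label{eq:case1}
\norm{V_0}^m\leq\norm{V_{T^{-2\zeta}}}^m\leq T^{-m\zeta\kappa}\norm{V_1}^m\lessapprox T^{1+p\sigma-m\zeta\kappa}.
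\end{equation}
We therefore assume that $h<T^{-\zeta}$. Put $R=1/(Ah)$, so that $T^\zeta/A\leq R\leq T^{2\zeta}$. By maximality,
\begin{equation}\label{eq:max}
\norm{V_{\ell h}}\leq\ell^\kappa\norm{V_h},\qquad1\leq\ell\leq1/h .
\end{equation}

\textbf{Step 2.} We recover $\tau$ from the part of $M$ at distance about $R$. Fix $0\leq\chi\in C_c^\infty(1,2)$ with $\int\chi=1$, and define
$$d\varrho(r)=R^{-1}\chi(r/R)\,dM(r),\qquad Z(t)=2e^{-i\theta}\int e^{itr}d\varrho(r).$$
The measure $\varrho$ is non-negative, and $\norm\varrho_{TV}\lesssim R^{\alpha+a}$ by \eqref{eq:growth}. We claim that $Y=Z-GV_h$ satisfies
\begin{equation}\label{eq:Y}
\norm Y\leq\tfrac1{100}\norm{V_h}+O(1).
\end{equation}

Apply \eqref{eq:M} to $R^{-1}\chi(r/R)e^{itr}$ and integrate by parts in the first term. For $t\geq1$ and every $N$ we obtain
$$Z(t)=\int L(t,s)\,d\tau(s)+O(R^{-N}),$$
where, by Lemma \ref{lem:kernel},
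$$|L(t,s)|\leq C_N(1+R|t-s|)^{-N},\qquad|L(t,s)-1|\leq C\big(R|t-s|+R^{-1}\big).$$
For $t\in\supp\tau$ with $t\leq T^2$, Lemma \ref{lem:local}(i) gives $\tau([t-h,t+h])=G(t)V_h(t)$. We split the integral into the regions $|t-s|\leq h$ and $h<|t-s|\leq A^2h$, the dyadic shells beyond them, and a remainder contained in $|t-s|>\frac12$. On $\supp\tau$ this gives
$$|Y|\leq C\Big(A^{-1}V_h+(V_{A^2h}-V_h)+\sum_n(2^nA)^{-2}V_{2^{n+1}A^2h}\Big)+Y_0 .$$
Here $C$ depends only on $d$, the sum is over the $n\geq0$ with $2^{n+1}A^2h\leq1$, and
$$0\leq Y_0(t)\lesssim t^b\big(R^{-N}+\mathbf 1_{\{t>T^2\}}\big)\quad\text{for every }N .$$
Since $R\geq T^\zeta/A$ and $\widehat\gamma$ decays rapidly, $\norm{Y_0}\lesssim1$. By \eqref{eq:max}, the sum over $n$ has norm at most $3A^{-1}\norm{V_h}$, and
$$\norm{V_{A^2h}-V_h}^m\leq\norm{V_{A^2h}}^m-\norm{V_h}^m\leq(A^{2m\kappa}-1)\norm{V_h}^m .$$
Choosing first $A$ large and then $\kappa$ small, we obtain \eqref{eq:Y}.

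\smallskip
\textbf{Step 3.} We test $M$ against
$$\varphi=\varrho^{*m}*\big(T\gamma(T\,\cdot)\big),$$
where the convolutions are taken on $\R$. This function is smooth, non-negative and supported in $(R,3mR)$. It satisfies $\norm{\varphi^{(n)}}_1\lesssim T^nR^{m(\alpha+a)}$ for every $n\geq0$. By \eqref{eq:phase},
$$e^{-i\theta}\int\varphi(r)e^{itr}dr=-2^{-m}Z(t)^mw(t).$$
For $t,r\geq1$, the function $E(tr)$ and all its $r$-derivatives are $O(1/t)$. Integration by parts therefore gives
$$\Big|\int\varphi(r)e^{itr}E(tr)\,dr\Big|\lesssim R^{m(\alpha+a)}\,t^{-1}(1+t/T)^{-N}.$$
For large $N$ we have $\int t^{-1}(1+t/T)^{-N}d|\tau|\lessapprox T^\sigma$. The first term on the right of \eqref{eq:M} is $O(R^{p(\alpha+a)})$, and $R^{p(\alpha+a)}\leq T^{1/2}$. Thus $\int\varphi\,dM\geq0$ gives the one-sided bound
\begin{equation}\label{eq:test}
\Re\int Z^mw\,d\tau\lessapprox T^{1/2+\sigma}.
\end{equation}

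Since $m$ is odd and $\tau=G|\tau|$ with $G=\pm1$, we have $Z^m d\tau=(V_h+GY)^m d|\tau|$. The binomial theorem and H\"older's inequality show that
$$\Big|\int Z^mw\,d\tau-\norm{V_h}^m\Big|\leq\big(\norm{V_h}+\norm Y\big)^m-\norm{V_h}^m .$$
By \eqref{eq:Y}, either $\norm{V_h}\lesssim1$ or $\norm Y\leq\frac1{50}\norm{V_h}$. In the second case the left-hand side of \eqref{eq:test} is at least $\frac12\norm{V_h}^m$. In both cases
$$\norm{V_0}^m\leq\norm{V_h}^m\lessapprox T^{1/2+\sigma}.$$
Together with \eqref{eq:case1}, this proves \eqref{eq:goal} with $\eta_0=\min(\frac12,m\zeta\kappa)$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:tails}}\label{sec:proofs}

Let $\eta$ be as in Proposition \ref{prop:upper}. Under \eqref{eq:standing}, the estimate
\begin{equation}\label{eq:impossible}
P(T)\lesssim T^{1+\sigma-\eta}
\end{equation}
cannot hold. It contradicts the definition of $\sigma$ if $\sigma>0$, and Proposition \ref{prop:lower} if $\sigma=0$. In both proofs we derive \eqref{eq:impossible} from the decay of $\mu$.

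\begin{proof}[Proof of Theorem \ref{th:main}]
Let $q=1+1/\eta$, and suppose that $\int e^{c|x|^q}d\mu<\infty$ for some $c>0$. Then \eqref{eq:standing} holds. The function $F$ is entire, and Young's inequality gives $|F(z)|\lesssim\exp(C|z|^{1+\eta})$. The entire function
$$W(z)=1-e^{2\beta z}F(e^z)^2$$
vanishes at $\log t$ for every $t\in\supp\nu$.

Let $T\geq2$ and $z_0=\log T+i\pi/2$. Since $F(iT)=\int\cosh(Tx_1)d\mu\geq1$, we have $|W(z_0)|\geq T^{2\beta}-1\geq1$. On $|z-z_0|\leq4$ we have $|W|\leq\exp(CT^{1+\eta})$. By Jensen's formula, $W$ has $O(T^{1+\eta})$ zeros in the disc $|z-z_0|\leq2$, which contains $[\log(T/2),\log T]$. Summing over dyadic values of $T$,
$$\#\big(\supp\nu\cap[1,T]\big)\lesssim T^{1+\eta}.$$
Proposition \ref{prop:upper} now gives \eqref{eq:impossible}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tails}]
\textbf{Step 1.} We prove (1). A probability measure whose Fourier transform vanishes outside $B_1$ is admissible for every $\beta$, so $I\leq\Lambda_{\alpha,d}<\infty$. Let $\beta_n\to\infty$, and let $\mu_n$ be corresponding radial minimizers. They are tight, so a subsequence converges weakly to a radial probability measure $\mu_\infty$, and $\widehat{\mu_\infty}$ vanishes outside $B_1$. Along this subsequence,
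$$\Lambda_{\alpha,d}\leq\int|x|^\alpha d\mu_\infty\leq\liminf_nI(\alpha,\beta_n,d)\leq\Lambda_{\alpha,d}.$$
This proves (1), and shows that $\mu_\infty$ attains $\Lambda_{\alpha,d}$.

\smallskip
\textbf{Step 2.} We show that $H$ vanishes near the origin when $\beta$ is large. For large $n$ we have $|\widehat{\mu_n}|\leq\min(1,|\xi|^{-d-1})$. So the $\mu_n$ have continuous densities, which converge uniformly along the subsequence to the smooth density $f$ of $\mu_\infty$.

We claim that $f(0)>0$. Otherwise $g=f/|x|^2$ is non-negative and integrable, and $-\Delta\widehat g=\widehat f$. For $t\geq1$ this gives
$$-t^{d-1}\widehat g\,'(t)=\int_0^1\widehat f(s)s^{d-1}ds=cf(0)=0 .$$
Hence $\widehat g$ is constant outside $B_1$, and the constant is zero by the Riemann--Lebesgue lemma. Since $r^\alpha$ is strictly increasing and $r^{-2}$ is strictly decreasing, Chebyshev's integral inequality gives
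$$\int|x|^\alpha g<\int|x|^\alpha f\cdot\int g=\Lambda_{\alpha,d}\int g .$$
This contradicts the definition of $\Lambda_{\alpha,d}$ and proves the claim.

The sequence $\mu_n$ was arbitrary. So there is $\beta_0\geq\frac{d+7}2$ such that, for $\beta\geq\beta_0$, every radial minimizer has a continuous density that is positive at $0$. By \eqref{eq:slack2}, $H(B_{r_0})=0$ for some $0<r_0<\frac12$.

\smallskip
\textbf{Step 3.} Let $d\not\equiv1\pmod4$ and $\beta\geq\beta_0$, and suppose that $\int e^{c|x|}d\mu<\infty$. Then \eqref{eq:standing} holds, and $F$ is analytic and bounded in $|\operatorname{Im}z|<c$. Since $1-G^2$ is analytic on $(0,\infty)$ and not identically zero, $\supp\nu$ is locally finite.

Let $\ell\geq1$. Call an integer $n\geq1$ \emph{flat} if $n>4\ell$ and $G$ has no zero in $[n-\ell,n+\ell]$. Suppose that $n>4\ell$ is not flat, and let $t_0$ be such a zero. The function $1-z^{2\beta}F(z)^2$ equals $1$ at $t_0$, and is $O(n^{2\beta})$ on the rectangle $|\Re z-t_0|<3\ell$, $|\operatorname{Im}z|<c$. Map the rectangle conformally onto a disc, sending $t_0$ to the centre. Jensen's formula then shows that $[n,n+1]$ contains $O_\ell(\log n)$ points of $\supp\nu$. By Proposition \ref{prop:upper},
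\begin{equation}\label{eq:nonflat}
\sum_{n\leq T,\ n\text{ not flat}}|\tau|([n,n+1])\leq C_\ell\,T^{1+\sigma-\eta}.
\end{equation}

For flat $n$ we use Step 2. Fix a non-zero radial $\chi\in C_c^\infty(B_{r_0})$ with $\chi\geq0$ and $\widehat\chi\geq0$, and put $g_n(x)=n^{d-1}\chi(x)j(n|x|)$. Up to a positive constant, $\widehat{g_n}$ is the convolution of $\widehat\chi$ with surface measure on the sphere of radius $n$. Since $\widehat\chi\gtrsim1$ on $B_2$,
$$0\leq\widehat{g_n}(t)\lesssim(1+|t-n|)^{-N},\qquad\widehat{g_n}\gtrsim1\ \text{ on }[n,n+1].$$
We have $\int g_n\,dH=0$. Also $\int(|x|^\alpha-\lambda)g_n\,dx=O(n^{-1-\alpha})$, because the Fourier transform of $(|x|^\alpha-\lambda)\chi$ is $O(|\xi|^{-d-\alpha})$. As $\tau$ has constant sign on $[n-\ell,n+\ell]$, formula \eqref{eq:H} yields, for every $N$,
$$|\tau|([n,n+1])\lesssim n^{-1-\alpha}+\int_{|t-n|>\ell}(1+|t-n|)^{-N}d|\tau|(t),$$
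with a constant independent of $\ell$. We take $N\geq b+1$, sum over the flat $n\leq T$, and add \eqref{eq:nonflat}. The result is
$$P(T)\leq C_\ell\,T^{1+\sigma-\eta}+C\ell^{-1}P(2T),$$
where $C$ does not depend on $\ell$. Choose $\ell$ with $C\ell^{-1}\leq2^{-b-1}$. Since $P(T)\lesssim T^b$ and $1+\sigma\leq b$, iterating this inequality gives \eqref{eq:impossible}, a contradiction.
\end{proof}

\section{Further results}\label{sec:further}

For $\beta<\frac{d-1}2$, Saucedo and Tikhonov showed that a radial extremizer either is a finite sum of uniform measures on spheres, or has $|\xi|^\beta|\widehat\mu(\xi)|$ attaining its maximum at arbitrarily large frequencies \cite[Theorem 1.5]{ST}. Their examples are of the first kind, and they left open whether this is always so. Inequality \eqref{eq:Kpos} shows that it is not.

\begin{proposition}
Let $d\geq2$ and $0<\beta<\min(2,\frac{d-1}2)$. If $\alpha>0$ is small enough in terms of $\beta$ and $d$, then the origin lies in the support of every extremizer. In particular, no extremizer is carried by finitely many spheres about the origin.
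\end{proposition}

\begin{proof}
Let $\alpha\leq1-\beta/2$. In this proof all constants depend only on $\beta$ and $d$. Suppose that $r=\min\{|x|:x\in\supp\mu\}$ is positive.

Testing $\mu$ against $\psi(\cdot/s)$ gives $\mu(B_s)\lesssim s^\beta$ for all $s>0$. Since $\beta<a$, it follows that
$$|F(t)|\lesssim t^{-a}\int|x|^{-a}d\mu\lesssim t^{-a}r^{\beta-a}.$$
On $\supp\nu$ we have $|F(t)|=t^{-\beta}$, and hence $t\lesssim1/r$. Thus $H$ is the continuous function on the left of \eqref{eq:density} on all of $\R^d$. It is non-negative at the origin, and by \eqref{eq:slack2} it vanishes for $|x|=r$. Subtracting these two values and using \eqref{eq:Kpos}, we get
$$r^\alpha\leq\int t^\beta\big(1-j(tr)\big)d\nu(t)\lesssim r^{-\beta}\big(U(r)-U(0)\big).$$

Now $|x|^\alpha=c_\alpha\int_0^\infty(1-j(t|x|))t^{-1-\alpha}dt$, where $0<c_\alpha\lesssim\alpha$ because $1-j\gtrsim1$ on $[1,\infty)$. Therefore
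$$U(r)-U(0)=c_\alpha\int_0^\infty F(t)\big(1-j(tr)\big)t^{-1-\alpha}dt\lesssim\alpha\,r^{\alpha+\beta},$$
where we used $F(t)\leq t^{-\beta}$ and $\alpha+\beta\leq1+\beta/2<2$. We conclude that $1\lesssim\alpha$, which is false for small $\alpha$. The last assertion follows because $\widehat\mu$ tends to zero, so that $\mu(\{0\})=0$.
\end{proof}

\section{Appendix: Bessel function estimates}

\begin{lemma}\label{lem:hankel}
Let $d\geq2$. Formula \eqref{eq:k} holds with a constant $c_d>0$ and a smooth function $E$ such that $|E^{(n)}(s)|\leq C(n,d,s_0)\,s^{-1-n}$ for $s\geq s_0>0$. In particular, $|j^{(n)}(s)|\lesssim(1+s)^{-a}$ for all $n\geq0$.
\end{lemma}

\begin{proof}
The function $j(s)$ is a positive multiple of $s^{1-d/2}J_{d/2-1}(s)$. Hankel's integral \cite[\S7.2]{Wa} gives \eqref{eq:k} with
$$1+E(s)=\frac1{\Gamma(a)}\int_0^\infty e^{-u}u^{a-1}\Big(1+\frac{iu}{2s}\Big)^{a-1}du .$$
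The right-hand side is a smooth function of $1/s\in[0,\infty)$ that equals $1$ at $0$. This gives the bounds on $E$. Those on $j$ follow, since $j$ is smooth at the origin.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. For $R,s,t\geq1$, the kernel
$$L(t,s)=2e^{-i\theta}\int\chi(r)e^{iRtr}k(Rsr)\,dr$$
satisfies $|L(t,s)|\leq C_N(1+R|t-s|)^{-N}$ and $|L(t,s)-1|\leq C(R|t-s|+R^{-1})$. The constants depend only on $N$, $d$ and $\chi$.
\end{lemma}

\begin{proof}
By \eqref{eq:k},
\begin{align*}
L(t,s)={}&\int\chi(r)e^{iR(t-s)r}\big(1+\overline{E(Rsr)}\big)dr\\
&+e^{-2i\theta}\int\chi(r)e^{iR(t+s)r}\big(1+E(Rsr)\big)dr .
\end{align*}
On $1\leq r\leq2$, the function $E(Rsr)$ and all its $r$-derivatives are $O(1/R)$. Integration by parts gives the first bound, and shows that the second integral is $O(1/R)$. The first integral equals $1+O(R|t-s|+1/R)$.
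\end{proof}

\end{document}
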